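\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,tikz}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\bC}{\mathbb C}
\newcommand{\bR}{\mathbb R}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bN}{\mathbb N}
\newcommand{\Qbar}{\overline{\mathbb Q}}
\newcommand{\cU}{\mathcal U}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}

\title{\bf Universality of planar Landau singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
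Landau analysis asks where Feynman integrals are singular.
We determine all hypersurfaces along which planar massless integrals with a fixed
number $n\geq 4$ of on-shell legs are branched, at all loop orders.
They are precisely the cones defined over the algebraic numbers.
Each one occurs in the analytic continuation of a scalar $\phi^3$ integral in dimensional
regularization. For four legs, every algebraic value of $t/s$ is a branch point.
Hence there is no finite all-loop alphabet for planar integrals.
The proof combines projective geometry, electrical networks and Euler discriminants.
\end{abstract}

\section{Introduction}\label{sec1}

The box diagram for four massless particles is encoded by the polynomial
\begin{equation}\label{eq:box}
\cG \,=\, \alpha_1+\alpha_2+\alpha_3+\alpha_4+s\,\alpha_1\alpha_3+t\,\alpha_2\alpha_4 .
\end{equation}
Its Feynman integral is a multivalued function of $s$ and $t$, with singular locus
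\begin{equation}\label{eq:stu}
s\,t\,(s+t)\,=\,0 .
\end{equation}
Nothing new appears for planar diagrams with two or three loops.
Their integrals expand into harmonic polylogarithms, whose singularities
are $t/s=0,-1,\infty$; see \cite{HMSW}. One might expect this to persist.
We shall see that there is a planar trivalent diagram, with the same four legs,
whose integral is branched at $t/s=2$. Another one is branched at a root of
\[ t^5-s^4t-s^5\,=\,0 . \]
The same holds for every binary form with integer coefficients.

The study of such singularities began with Landau \cite{Lan}.
Its modern form belongs to elimination theory.
Fevola, Mizera and Telen \cite{FMT} approach it through the Euler discriminant
of Esterov \cite{Est}. Pratt, Sodomaco and Sturmfels \cite[Section 6]{PSS}
and Hollering, Mazzucchelli, Parisi and Sturmfels \cite{HMPS} identify
the discriminants of leading singularities with multigraded Hurwitz forms.
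A basic question behind this work is which discriminants
occur for planar diagrams when the legs are fixed and the number of loops grows.

Prlina, Spradlin and Stanojevic \cite{Prl} used star-triangle moves to argue that the
Landau singularities of the first type form a finite list for each number of legs.
Lippstreu, Spradlin, Yelleshpur Srikant and Volovich \cite{LSSV} showed that
these moves fail on certain branches. They found three-loop diagrams with seven legs whose
singularities are not cluster variables. Our main result
describes the branch loci of all types and all loop orders.
We write $\cK_n$ for the vector space of Mandelstam invariants of $n$ massless particles.

\begin{theorem}\label{thm:main}
Fix $n\geq 4$. For an irreducible hypersurface $Z\subset\cK_n$, the following are equivalent:
\begin{enumerate}
\item[(a)] $Z$ is defined by a homogeneous polynomial with coefficients in $\Qbar$.
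\item[(b)] There is a planar trivalent graph with $n$ legs whose massless scalar Feynman integral,
in dimensional regularization, is branched along $Z$.
\end{enumerate}
Moreover, in (b), some coefficient of the Laurent expansion at $D=4$ is branched along $Z$.
\end{theorem}

The integral in (b) is the one prescribed by the Feynman rules of $\phi^3$ theory.
Its numerator is $1$, its propagators have exponent $1$, and its contour is the Euclidean one.
Branching refers to the full analytic continuation from the Euclidean region.

\begin{corollary}\label{cor:four}
Every algebraic number is a branch point, in the variable $t/s$,
of a planar massless integral with four on-shell legs.
For each $n\geq4$, no hypersurface in $\cK_n$ contains the singularities of all planar
massless integrals with $n$ legs.
\end{corollary}

Theorem \ref{thm:main} is a universality theorem in the tradition of
Mn\"ev \cite{Mne}. Its closest ancestor is the theorem of Belkale and Brosnan \cite{BB}
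that graph hypersurfaces generate a localization of the Grothendieck ring of varieties.
We borrow from them the idea of reaching incidence geometry through sparse symmetric matrices.
Their theorem allows non-planar graphs and involves no kinematics or contour.
Here the graph is planar, the kinematic space is fixed, and
the given hypersurface itself is a singularity of the integral.

Let us be precise about the scope.
Our result concerns individual integrals, so cancellations in an amplitude remain possible.
We do not bound the number of loops, and we do not locate the sheet on which the branching occurs.
For $n\geq 6$ we do not confine the external momenta to four dimensions.
Finally, our construction works near the zero set of the first Symanzik polynomial.
It is thus not restricted to the first-type singularities studied in \cite{Prl}.

\smallskip
The article is structured as follows. Section \ref{sec2} defines the integrals and
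introduces pinches, an asymptotic version of the Landau equations.
In Section \ref{sec3} we encode $Z$ by a configuration of null vectors with a stress.
Section \ref{sec4} contains the key construction. A planar network of $16$ resistors
lets two null currents cross at negligible cost (Proposition \ref{prop:cross}),
and this turns the stress into a pinch of a planar graph.
In Section \ref{sec5} we show that a pinch lowers the Euler characteristic,
and that this forces the Euclidean integral with generic exponents to branch.
Section \ref{sec6} passes to unit exponents and completes the proof.
We conclude that every multigraded Hurwitz form over $\Qbar$ defines a planar Landau singularity.

\section{Integrals and Pinches}\label{sec2}

Let $P$ be the complex vector space spanned by $p_1,\ldots,p_n$ with the single relation
$p_1+\cdots+p_n=0$. The \emph{kinematic space} $\cK_n$ consists of the symmetric bilinear forms
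$x$ on $P$ with $x(p_i,p_i)=0$ for all $i$. When the form is understood, we write
$p\cdot q$ and $p^2=p\cdot p$. A vector is \emph{null} if its square is zero.
The space $\cK_n$ has dimension $n(n-3)/2$. Coordinates are given by the \emph{planar variables}
\[ x_{ij}\,=\,(p_i+p_{i+1}+\cdots+p_{j-1})^2, \]
where $ij$ runs over the diagonals of an $n$-gon. We call $x$ \emph{Euclidean} if all of these are positive.

Let $G$ be a connected graph with $m$ edges, $\ell$ loops, and legs $1,\ldots,n$ attached to its vertices.
It is \emph{planar} if it can be drawn in a disk with the legs reaching the boundary in cyclic order.
Legs count towards the valence. The Symanzik polynomials of $G$ are
\[
\cU\,=\,\sum_{T}\,\prod_{e\notin T}\alpha_e
\qquad\text{and}\qquad
\cF_x\,=\,\sum_{T_1\sqcup T_2} p(T_1)^2\!\prod_{e\notin T_1\sqcup T_2}\!\alpha_e .
\]
The sums are over spanning trees and spanning $2$-forests, and $p(T_1)$ is the sum of the
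$p_i$ attached to $T_1$. Their degrees in $\alpha$ are $\ell$ and $\ell+1$. We set
\[ \cG_x=\cU+\cF_x \qquad\text{and}\qquad X_x=\{\alpha\in(\bC^*)^m : \cG_x(\alpha)\neq0\}. \]

We call $G$ \emph{admissible} if it is planar and $2$-connected, and $\cF$ is not identically zero.
Suppose that this holds and $x$ is Euclidean. By planarity, the nonzero coefficients of $\cG_x$ are positive.
By $2$-connectedness, the Newton polytope of $\cU$ has dimension $m-1$. Hence that of
$\cG_x$ has dimension $m$. The \emph{Feynman integral} with exponents $\nu_1,\ldots,\nu_m$
in dimension $D=2\nu_0$ is
\begin{equation}\label{eq:LP}
I_G(\nu,x)\,=\,
\frac{\Gamma(\nu_0)}{\Gamma\bigl((\ell+1)\nu_0-\sum_{e}\nu_e\bigr)\prod_{e}\Gamma(\nu_e)}
\int_{\bR_{>0}^m}\frac{\alpha_1^{\nu_1}\cdots\alpha_m^{\nu_m}}{\cG_x(\alpha)^{\nu_0}}\,\frac{d\alpha}{\alpha}.
\end{equation}
This is the representation of Lee and Pomeransky \cite{LP}. The index $e$ always ranges over the edges.
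The integral converges on a non-empty open set of $\nu\in\bC^{m+1}$ and
extends meromorphically \cite{NP}. The \emph{scalar integral in dimensional regularization}
is its restriction to the line $\nu_1=\cdots=\nu_m=1$, provided this line is not in the polar locus.

The varieties $X_x$ form a locally trivial family outside a hypersurface $B\subset\cK_n$ defined over $\bQ$.
This is seen by spreading out a normal crossing compactification of the generic fiber.
The integral continues analytically along all paths in $\cK_n\setminus B$; see (\ref{eq:poch}) below.
It is \emph{branched along} $Z$ if one of its continuations changes
along a small circle around a general point of $Z$.
Such a $Z$ is a component of $B$. It is a cone because $I_G$ is homogeneous in $x$.
This proves that (b) implies (a) in Theorem \ref{thm:main}.

Let $\chi^*$ be the generic value of $|\chi(X_x)|$.
The \emph{Euler discriminant} of $G$ is the closure of the set of all $x$ with $|\chi(X_x)|<\chi^*$.
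We shall detect it with the following notion. Fix a norm on $\cK_n^*$, write $\|\cF(\alpha)\|$ for
the norm of the linear form $x\mapsto\cF_x(\alpha)$, and set $\partial_e=\partial/\partial\alpha_e$.
We say that $G$ has a \emph{pinch} at $x$ if, for every $\varepsilon>0$, there exists $\alpha\in\bC^m$ with
\begin{equation}\label{eq:pinch}
|\cG_x(\alpha)|<\varepsilon\,\|\cF(\alpha)\|
\qquad\text{and}\qquad
|\alpha_e\partial_e\cG_x(\alpha)|<\varepsilon\,\|\cF(\alpha)\|\quad\text{for all } e.
\end{equation}
This is a toric analogue of the asymptotic critical values in \cite{KOS}.
The inequalities are strict, so we can always move $\alpha$ into $X_x$.
It also suffices to verify (\ref{eq:pinch}) with $\cF_x+\tau\,\cU$ in place of $\cG_x$,
where $\tau\in\bC$ may depend on $\varepsilon$. Indeed, we can perturb $\tau$ to be nonzero,
and then replace $\alpha$ by $\alpha/\tau$.

\begin{example}[Gram determinant]\label{ex:gram}
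Let $G$ be the $n$-gon and set $z_i=p_1+\cdots+p_{i-1}$.
Then $\cU=\sum\alpha_i$ and $\cF_x=\sum_{i<j}(z_i-z_j)^2\alpha_i\alpha_j$.
Let $x$ be a general point on a component of the hypersurface of degenerate forms.
There exists $\alpha\neq0$ with $\sum\alpha_i=0$ such that $\sum\alpha_iz_i$ is in the kernel of $x$.
Then $\partial_i\cF_x(\alpha)=\sum_j\alpha_jz_j^2$ is a number $-\tau$ independent of $i$.
Hence $\cF_x+\tau\,\cU$ and its derivatives vanish at $\alpha$.
No $p_i$ is in the kernel of $x$, since that condition has codimension at least two.
Thus $\alpha_i\alpha_j\neq0$ for some diagonal $ij$, and $G$ has a pinch at $x$.
For the box (\ref{eq:box}), this recovers (\ref{eq:stu}).
\end{example}

A point on a variety defined over $\Qbar$ is \emph{$\Qbar$-generic} if it lies on no proper subvariety
defined over $\Qbar$. Such complex points exist on every irreducible variety, since $\Qbar$ is countable.
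The geometric half of our main theorem is the following statement.

\begin{theorem}\label{thm:pinch}
Let $Z=\{f=0\}\subset\cK_n$, where $f$ is irreducible and homogeneous with coefficients in $\Qbar$.
Let $x$ be a $\Qbar$-generic point of $Z$. Then some admissible trivalent graph has a pinch at $x$.
\end{theorem}

The proof occupies Sections \ref{sec3} and \ref{sec4}. We begin with a reduction.

\begin{lemma}\label{lem:minor}
If some connected planar graph has a pinch at $x$, then so does an admissible trivalent graph.
\end{lemma}

\begin{proof}
Let $e$ be an edge of a graph $H$ with distinct endpoints. Setting $\alpha_e=0$ gives the polynomials
of $H/e$, so a pinch of $H/e$ is a pinch of $H$. If $e$ is not a bridge, then
$\cG_H=\alpha_e\,\cG_{H\setminus e}+\cG_{H/e}$. Taking $\alpha_e$ large, we see that
a pinch of $H\setminus e$ also gives one of $H$.

Start with the given graph, and subdivide any self-loops. Double every edge. Then replace each vertex by a
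small cycle, with one new vertex for each incident half-edge or leg.
The result $H$ is planar, trivalent and bridgeless, and hence $2$-connected.
The given graph arises from $H$ by the two operations above.
So $H$ has a pinch, which implies $\cF\neq0$.
\end{proof}

By Example \ref{ex:gram} and Lemma \ref{lem:minor}, Theorem \ref{thm:pinch} holds if $x$ is degenerate.
In the next two sections we assume that $x$ is non-degenerate. Note that the differential $df_x$ is nonzero.

\section{Null Vectors and Stresses}\label{sec3}

We enlarge the space of momenta to $V=P\oplus P$, with the non-degenerate form
\[ (p,p')\cdot(q,q')\,=\,x(p,q)-x(p',q'). \]
We identify $P$ with the first summand, and we write $k=k^\parallel+k^\perp$ for the two components of $k\in V$.
The subspaces $W^\pm=\{(p,\pm p):p\in P\}$ are isotropic and dual to each other.
Thus the lines in $W^+$ and $W^-$ are the points and hyperplanes of a projective space of
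dimension $n-2\geq2$. Incidence is orthogonality.

A \emph{configuration} is a list of nonzero null vectors $k_1,\ldots,k_w\in V$ with $k_i=p_i$ for $i\leq n$.
A \emph{stress} on it is a symmetric $w\times w$ matrix $A$ such that
\begin{equation}\label{eq:stress}
A_{ij}=0\quad\text{for } i,j\leq n \qquad\text{and}\qquad
\sum_{b=1}^w A_{ab}\,k_b=0\quad\text{for } a>n .
\end{equation}
We write $A^\circ$ for the block with indices $a,b>n$. The \emph{response} of the stress is the linear form
\[ R:\cK_n\to\bC,\qquad x'\,\mapsto\,\sum_{a,b}A_{ab}\;x'(k_a^\parallel,k_b^\parallel). \]

\begin{proposition}\label{prop:stress}
There is a configuration with a stress $A$ such that $R=df_x$ and $A_{ab}\,(k_a\cdot k_b)=0$ for all $a,b$.
It is a limit of configurations with stresses that satisfy
\begin{equation}\label{eq:generic}
k_a\cdot k_b\neq0\qquad\text{whenever } a>n \text{ and } b\neq a.
\end{equation}
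\end{proposition}

We derive this from a rigidity property of projective space.
Let $\mathcal S$ be the infinite set consisting of $p_1,\ldots,p_n$ and one nonzero vector on each line in $W^+$ or $W^-$.
Put $\Lambda=\bC[\epsilon]/\langle\epsilon^2\rangle$. A \emph{deformation} assigns to each $k\in\mathcal S$
a lift $\tilde k=k+\epsilon\dot k\in V\otimes\Lambda$, such that the $\tilde p_i$ are null and sum to zero.
The products $\tilde p_i\cdot\tilde p_j$ define a form $\tilde x=x+\epsilon\dot x$ with $\dot x\in\cK_n$.
An \emph{incidence} is a pair $k,k'\in\mathcal S$, not both among the $p_i$, with $k\cdot k'=0$. We allow $k=k'$.

\begin{lemma}\label{lem:staudt}
If a deformation satisfies $\tilde k\cdot\tilde k'=0$ for all incidences, then $df_x(\dot x)=0$.
\end{lemma}

\begin{proof}
The lifts of a basis of $W^\pm$ span a free submodule $\widetilde W^\pm$ that equals its own orthogonal complement.
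Hence it contains the lifts of all vectors from $W^\pm$. The two submodules are complementary and dual.
So we have lifted the points and hyperplanes of $\mathbb P(W^+)$ to $\Lambda$, preserving incidence.
Every linear subspace then has a lift. Namely, the span of the lifts of any basis is contained in
the intersection of the lifts of any minimal set of defining hyperplanes, and these are direct summands of equal rank.

Write $p_i=p_i^++p_i^-$ and $\tilde p_i=\tilde p_i^++\tilde p_i^-$ for the components in $W^\pm$ and $\widetilde W^\pm$.
A vector in $W^-$ is orthogonal to $p_i^+$ if and only if it is orthogonal to $p_i$.
Hence $\tilde p_i^+$ spans the lift of the point $p_i^+$. Likewise, $\tilde p_i^-$ spans the lift of $p_i^-$.
We use $p_1^+,\ldots,p_{n-1}^+$ and $\tilde p_1^+,\ldots,\tilde p_{n-1}^+$ as bases.
Then the coordinate points lift to themselves. So does $(1:\cdots:1)$, because $\sum\tilde p_i^+=0$.

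We now run von Staudt's classical argument over $\Lambda$. Let $(1:\psi(u))$ be the lift of $(1:u)$, for $u\in\bC^{n-2}$.
We have $\psi(0)=0$. The hyperplane at infinity lifts to itself, so parallel lines stay parallel.
Parallelograms show that $\psi(u+u')=\psi(u)+\psi(u')$ for independent $u,u'$. Since $n-2\geq2$, this holds for all $u,u'$.
Collinearity gives $\psi(cu)=\sigma(c)\psi(u)$ with $\sigma(c)\in\Lambda$, and additivity shows that $\sigma(c)$
does not depend on $u\neq0$. Hence $\sigma:\bC\to\Lambda$ is a ring homomorphism that lifts the identity.
The coordinate axes and the point $(1,\ldots,1)$ are preserved, so $\psi$ fixes the unit vectors.
Thus every affine point is lifted by applying $\sigma$ to its coordinates. The same follows for all hyperplanes.

In the dual bases we therefore have $\tilde p_j^-=\lambda_j\,\sigma(p_j^-)$ with $\lambda_j\in\Lambda$.
The only linear relation among the $\sigma(p_j^-)$ is that their sum vanishes. Hence all $\lambda_j$ have the same value $\lambda$, and
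\[ \tilde p_i\cdot\tilde p_j\,=\,\tilde p_i^+\cdot\tilde p_j^-+\tilde p_j^+\cdot\tilde p_i^-\,=\,\lambda\,\sigma(p_i\cdot p_j). \]
The coefficient of $\epsilon$ in $\sigma$ is a derivation of $\bC$, so it vanishes on $\Qbar$. We conclude that
$\epsilon\,df_x(\dot x)=f(\tilde x)=\lambda^{\deg f}\sigma(f(x))=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:stress}]
The deformations form a product of finite-dimensional vector spaces. This product is the dual of the space of linear forms
that involve finitely many factors. By Lemma \ref{lem:staudt}, the form $df_x(\dot x)$ vanishes on the common kernel of
the forms $\dot k\cdot k'+k\cdot\dot k'$ given by the incidences. Hence it is a finite linear combination of them.
This yields a configuration and a symmetric matrix $A$, supported on incidences, such that
\begin{equation}\label{eq:lagrange}
df_x(\dot x)\,=\,\sum_{a,b}A_{ab}\,(\dot k_a\cdot k_b+k_a\cdot\dot k_b)\qquad\text{for all deformations.}
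\end{equation}
Varying a single $k_a$ with $a>n$ shows that $A$ is a stress. Given $x'\in\cK_n$, choose a linear map
$\varphi:P\to P$ with $x'(p,q)=\varphi(p)\cdot q+p\cdot\varphi(q)$. Substituting $\dot k_a=\varphi(k_a^\parallel)$
into (\ref{eq:lagrange}) gives $R(x')=df_x(x')$.

For the second assertion, append a basis of $W^+$ to the configuration, with zero rows and columns in $A$.
Now the $k_a^\perp$ span $P^\perp$, and this persists for nearby configurations.
The $\perp$-part of (\ref{eq:stress}) says that $A^\circ$ lies in the symmetric square of the space of relations among
$k_{n+1}^\perp,\ldots,k_w^\perp$. For any such $A^\circ$, the $\parallel$-part can be solved for the remaining entries,
since the $p_i$ span $P$. Hence the stresses form a vector bundle over the nearby configurations.
The null cone is irreducible and spans $V$, so a general nearby configuration satisfies (\ref{eq:generic}).
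\end{proof}

\section{Planar Networks}\label{sec4}

We use the classical analogy between Feynman graphs and electrical networks.
The number $\alpha_e\in\bC$ is the \emph{resistance} of the edge $e$. Orient the edges arbitrarily.
A \emph{flow} assigns a current $q_e$ to each edge and an incoming current to each leg, with conservation at every vertex.
Currents may be scalars or vectors. A flow obeys \emph{Ohm's law} if there are potentials at the vertices
which drop by $\alpha_eq_e$ along each edge $e$. For currents in $V$, the \emph{energy} of $e$ is $\alpha_eq_e^2$.

Consider the bilinear form $Q(q,q')=\sum_e\alpha_eq_eq'_e$ on scalar flows. By Kirchhoff's theorem,
$\cU$ is the determinant of $Q$ on the cycle space. If $\cU(\alpha)\neq0$, then there is a unique flow
in $P$ with incoming currents $p_i$ that obeys Ohm's law. It satisfies
\begin{equation}\label{eq:kirchhoff}
\cF_{x'}/\cU\,=\,\sum_e\alpha_e\,x'(q_e,q_e)\qquad\text{and}\qquad
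\partial_e(\cF_{x'}/\cU)\,=\,x'(q_e,q_e)\qquad\text{for all } x'\in\cK_n.
\end{equation}

It is well known that negative resistances allow a planar network to imitate a crossing.
We need an imitation in which the energy of every edge is small. Here are its two ingredients.

\begin{example}[Transformer]\label{ex:transformer}
Fix $r,h\in\bC^*$. Take a path with two edges from an input vertex to an output vertex, with resistances
$(1-r)h/r$ and $(r-1)h$. Join the middle vertex and the output vertex to a ground vertex, with resistances
$h$ and $-rh$ respectively. We measure potentials relative to the ground.
Suppose that a current $k$ enters at potential $d$.
The middle vertex has potential $d-(1-r)hk/r$, so the second edge carries the current $k/r-d/h$.
Hence the current $k/r$ leaves the output vertex, at potential $rd$.
If $k^2=d\cdot k=0$, then the four energies are
\[ 0,\qquad (r-1)\,d^2/h,\qquad d^2/h,\qquad -r\,d^2/h . \]
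They tend to zero as $h\to\infty$, while the output stays the same.
\end{example}

\begin{example}[Bridge]\label{ex:bridge}
Fix $\rho\in\bC^*$. Take a $4$-cycle whose edges $v_2v_3,v_3v_4,v_4v_5,v_5v_2$ have the resistances
$\rho,-\rho,\rho,-\rho$. Write $y_j$ for the potential at $v_j$. Then the current
$(y_2-y_4)/\rho$ enters at $v_5$ and leaves at $v_3$. The current $(y_5-y_3)/\rho$ enters at $v_2$ and leaves at $v_4$.
\end{example}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.05,v/.style={circle,draw,inner sep=1.2pt,font=\small},
 l/.style={font=\small}]
\node[v] (W) at (-5,0) {W};
\node[v] (E) at (6.2,0) {E};
\node[v] (N) at (0,3.8) {N};
\node[v] (S) at (0,-2.6) {S};
\node[v] (1) at (0,2.6) {$v_1$};
\node[v] (2) at (0,1.3) {$v_2$};
\node[v] (3) at (1.3,0) {$v_3$};
\node[v] (4) at (0,-1.3) {$v_4$};
\node[v] (5) at (-1.3,0) {$v_5$};
\node[v] (6) at (4.4,0) {$v_6$};
\node[v,fill] (a) at (-3.2,0) {};
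\node[v,fill] (b) at (2.8,0) {};
\draw[thick] (N)--node[l,left]{$\lambda$}(1)--node[l,left]{$-\rho$}(2);
\draw[thick] (2)--node[l,above right]{$\rho$}(3)--node[l,below right]{$-\rho$}(4)
 --node[l,below left]{$\rho$}(5)--node[l,below right=-2pt]{$-\rho$}(2);
\draw[thick] (4)--node[l,left]{$\rho-\lambda$}(S);
\draw[thick] (6)--node[l,above]{$\rho\kappa^2$}(E);
\draw[dashed] (W)--(a)--(5) (a) to[bend left=20] (2) (5) to[bend left=30] (2);
\draw[dashed] (3)--(b)--(6) (b)--(1) (6)--(1);
\node[l] at (-3.2,-0.45) {ratio $r$};
\node[l] at (2.9,-0.45) {ratio $1/r$};
\end{tikzpicture}
\caption{The crossing network. Solid edges are labeled by their resistances.
The dashed edges form two transformers, grounded at $v_2$ and $v_1$.}\label{fig:cross}
\end{figure}

Put $\kappa=1/r-1$. The \emph{crossing network} in Figure \ref{fig:cross} consists of the bridge,
a transformer of ratio $r$ from W to $v_5$ grounded at $v_2$,
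a transformer of ratio $1/r$ from $v_3$ to $v_6$ grounded at $v_1$, and four edges
$\mathrm Nv_1,\,v_1v_2,\,v_4\mathrm S,\,v_6\mathrm E$ with resistances
$\lambda,\,-\rho,\,\rho-\lambda,\,\rho\kappa^2$.

\begin{proposition}\label{prop:cross}
Let currents $k$ and $k'$ enter at $\mathrm W$ and $\mathrm N$, at potentials $y$ and $y'$.
\begin{enumerate}
\item[(a)] These data extend uniquely to a flow and potentials obeying Ohm's law.
The current $k$ leaves at $\mathrm E$ with potential $y-\rho k'$, and $k'$ leaves at $\mathrm S$ with potential $y'-\rho k$.
\item[(b)] Suppose that $k,k',y,y'$ lie in a fixed bounded subset of $V$, that $k,k'$ are null, and that
$\eta=\rho\,(k\cdot k')$ satisfies $0<|\eta|<1$. Then $\lambda,r,h$ can be chosen so that all $16$ energies are $O(|\eta|^{1/3})$.
\end{enumerate}
\end{proposition}

\begin{proof}
The left transformer sends the current $k/r$ through the bridge, and it draws $\kappa k$ from $v_2$.
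The right transformer has output current $k$, and it delivers $\kappa k$ to $v_1$.
Hence $v_1v_2$ carries $k'+\kappa k$, and $k'$ passes through the bridge from $v_2$ to $v_4$.
Set $d=y-y_2$. The potentials are now forced:
\[
\begin{array}{lll}
y_1=y'-\lambda k', & y_2=y_1+\rho(k'+\kappa k), & y_4=y_2-\rho k/r,\\[2pt]
y_5=y_2+rd, & y_3=y_5-\rho k'=y_1+rd+\rho\kappa k,\quad & y_6=y_1+d+\rho\kappa k/r .
\end{array}
\]
These values satisfy all equations. We find $y_6=y-\rho k'+\rho\kappa^2k$ and $y_4=y'-\rho k+(\rho-\lambda)k'$. This proves (a).

For (b), put $d_0=y-y'$. Then $d=d_0+(\lambda-\rho)k'-\rho\kappa k$.
We choose $\lambda=\rho-(d_0\cdot k)/(k\cdot k')$. This gives
\[
d\cdot k=0,\qquad d\cdot k'=d_0\cdot k'-\kappa\eta,\qquad
d^2=\frac{C}{k\cdot k'},\quad\text{where } C=d_0^2\,(k\cdot k')-2(d_0\cdot k)(d_0\cdot k').
\]
Note that $C$ is bounded. The edges $\mathrm Nv_1$, $v_4\mathrm S$, $v_6\mathrm E$ carry null currents, so their energy is zero.
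The edge $v_1v_2$ has energy $-2\kappa\eta$. The potential differences along the bridge are
$rd-i\rho k'+j\rho k/r$ for $i,j\in\{0,1\}$. Up to sign, the corresponding energies are
\[ r^2C/\eta\,-\,2i\,\bigl(r\,(d_0\cdot k')-(1-r)\eta\bigr)\,-\,2ij\,\eta/r . \]
For $r=|\eta|^{2/3}$, all of these numbers are $O(|\eta|^{1/3})$.
The input potentials of the two transformers, relative to their grounds, are $d$ and $rd+\rho\kappa k$.
Both are orthogonal to $k$. By Example \ref{ex:transformer}, the remaining eight energies are as small as we like for large $h$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pinch}]
Let $w$ be the size of the configuration in Proposition \ref{prop:stress}.
We draw $w$ oriented curves, called \emph{wires}, in a disk with center $o$.
For $i\leq n$, wire $i$ is the radius from the $i$th leg to $o$.
For $a>n$, wire $a$ is a simple closed curve from $o$ to $o$ that crosses each other wire at least twice.
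All intersections away from $o$ are transverse double points.
We replace each of them by the crossing network or its mirror image.
The result is a connected planar graph $G$. For $a>n$, let $e_a$ be the last edge of wire $a$, which ends at $o$.
By Lemma \ref{lem:minor}, it suffices to show that $G$ has a pinch at $x$. We proceed in three steps.

\smallskip\noindent\emph{Step 1: a flow in $V$ with small energies.}
Take a configuration satisfying (\ref{eq:generic}), with a stress $A$, close to the limit in Proposition \ref{prop:stress}.
Then $R$ is close to $df_x$ and all $A_{ab}\,(k_a\cdot k_b)$ are small.
Assign nonzero parameters $\rho$ to the crossings of wires $a$ and $b$, with sum $A_{ab}$, such that all but one of them are small.
Give $e_a$ the resistance $A_{aa}$. Give all other edges outside the crossing networks the resistance zero.

Send the current $k_a$ along wire $a$, with potential zero at $o$.
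By Proposition \ref{prop:cross}(a), the potential drops by $\sum_bA_{ab}k_b$ along wire $a$.
This vanishes for the closed wires, so we obtain a flow $q$ in $V$ that obeys Ohm's law.
Its potentials outside the crossing networks do not depend on $\lambda,r,h$. They stay bounded as we approach the limit,
and each $\eta$ is nonzero and tends to zero.
By Proposition \ref{prop:cross}(b), we can make $\|R-df_x\|$ and all $|\alpha_eq_e^2|$ smaller than any given $\varepsilon>0$.
We now freeze the configuration and all parameters $\lambda,r,h$.

\smallskip\noindent\emph{Step 2: the form $Q$.}
Let $A'$ be any symmetric matrix near $A$ with $A'_{ij}=0$ for $i,j\leq n$.
We realize it by adjusting the resistances of the $e_a$ and one parameter $\rho$ for each pair of crossing wires.
The resistances $\alpha'$ depend continuously on $A'$.
For a scalar flow $u$, let $\pi(u)\in\bC^w$ list the currents in the legs and in the edges $e_a$.
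Let $c\in\bC^w$ with $c_1+\cdots+c_n=0$. By Proposition \ref{prop:cross}(a), there is a unique flow
$\iota(c)$ in $\pi^{-1}(c)$ that obeys Ohm's law on all edges except the $e_a$.
Write $\iota(c)_e=\sum_a\iota_{ea}c_a$, with coefficients continuous in $A'$.
The potential at leg $i$ is $(A'c)_i$, and Ohm's law fails on $e_a$ by the amount $(A'c)_a$. Summation by parts gives
\begin{equation}\label{eq:parts}
Q(\iota(c),u)\,=\,\pi(u)^{T}A'c\qquad\text{for all scalar flows } u .
\end{equation}
Hence the image of $\iota$ is orthogonal to $\ker\pi$. The form $Q$ is non-degenerate on $\ker\pi$.
Indeed, $\ker\pi$ is the cycle space of $G$ with the $e_a$ deleted. A flow in its radical obeys Ohm's law on that graph, so it equals $\iota(0)=0$.
Thus, on the cycle space of $G$, the form $Q$ is the orthogonal sum of $A'^\circ$ and a non-degenerate form.
In particular, $\cU(\alpha')\neq0$ whenever $A'^\circ$ is invertible.

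\smallskip\noindent\emph{Step 3: removing the extra dimensions.}
Let $H$ be the matrix $(k_a^\perp\cdot k_b^\perp)_{a,b>n}$. By (\ref{eq:stress}) we have $A^\circ H=0$.
In suitable dual bases, $H=\mathrm{diag}(H_1,0)$ and $A^\circ=\mathrm{diag}(0,A_2)$, with $H_1$ invertible. We set
\[ A'^\circ\,=\,\mathrm{diag}(\vartheta H_1^{-1},A_2'), \]
where $A_2'$ is invertible, symmetric and tends to $A_2$, and $\vartheta\neq0$ tends to zero so fast that
$\vartheta\,(A_2')^{-1}\to0$. Then
\begin{equation}\label{eq:limit}
A'^\circ\to A^\circ\qquad\text{and}\qquad\vartheta\,(A'^\circ)^{-1}\to H .
\end{equation}
Since the $p_i$ span $P$, we can choose the entries $A'_{ai}$ for $i\leq n<a$ so that $A'\to A$ and
$\sum_bA'_{ab}k_b^\parallel=0$ for all $a>n$. Then $\iota(k^\parallel)$ is the flow in $P$ that appears in (\ref{eq:kirchhoff}).
By (\ref{eq:parts}), the linear form $\cF(\alpha')/\cU(\alpha')$ tends to $R$.
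Next consider the following quantity at $\alpha'$:
\[ \cE_e\,=\,\alpha_e\partial_e(\cF_x/\cU)\,+\,\vartheta\,\alpha_e\partial_e\log\cU . \]
The derivative of $\log\cU$ is the trace of $Q^{-1}\partial_eQ$ on the cycle space.
Step 2 and (\ref{eq:kirchhoff}) therefore give
\[
\cE_e\,=\,\alpha'_e\Bigl(\bigl(\textstyle\sum_a\iota_{ea}k_a^\parallel\bigr)^2
+\displaystyle\sum_{a,b>n}\iota_{ea}\iota_{eb}\,\vartheta\,(A'^\circ)^{-1}_{ab}\Bigr)+O(\vartheta).
\]
By (\ref{eq:limit}), this tends to $\alpha_e\bigl((q_e^\parallel)^2+(q_e^\perp)^2\bigr)=\alpha_eq_e^2$.
Finally, let $\tau$ be the number $\vartheta-\cF_x(\alpha')/\cU(\alpha')$. At the point $\alpha'$ we have
\[ (\cF_x+\tau\,\cU)/\cU\,=\,\vartheta\qquad\text{and}\qquad\alpha_e\partial_e(\cF_x+\tau\,\cU)/\cU\,=\,\cE_e . \]
For $A'$ close to $A$, these numbers have absolute value less than $\varepsilon$, while $\|\cF/\cU\|>\|df_x\|-\varepsilon$.
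Since $\varepsilon$ was arbitrary and $df_x\neq0$, the graph $G$ has a pinch at $x$.
\end{proof}

\section{Euler Discriminants and Monodromy}\label{sec5}

In this section $G$ is any admissible graph. We use two interpretations of the Euler characteristic.
By Huh's theorem \cite[Theorem 1]{Huh}, for fixed $x$ and generic $\nu$, the function
$\nu_0\log\cG_x-\sum_e\nu_e\log\alpha_e$ has exactly $|\chi(X_x)|$ critical points on $X_x$, all non-degenerate.
For the second interpretation, we set
\[ \nabla_e\,=\,\alpha_e\partial_e+\nu_e-\nu_0\,\frac{\alpha_e\partial_e\cG}{\cG}. \]
If $\nu_0,\ldots,\nu_m\in\bC$ are algebraically independent over a field containing the coordinates of $x$, then
\begin{equation}\label{eq:dim}
\dim_\bC\ \bC[\alpha^{\pm1},\cG_x^{-1}]\,\Big/\sum_e\mathrm{im}\,\nabla_e\,\,=\,\,|\chi(X_x)| .
\end{equation}
This is the count of master integrals in \cite{BBKP}, which rests on work of Loeser and Sabbah; see also \cite{AFST}.

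We have $\chi^*>0$. Indeed, for Euclidean $x$, the moment map $\alpha\mapsto(\alpha_e\partial_e\cG_x/\cG_x)_e$ takes
$\bR_{>0}^m$ onto the interior of the Newton polytope. So it is dominant, and critical points exist for generic $\nu$.

\begin{proposition}\label{prop:drop}
If $G$ has a pinch at $x$, then $|\chi(X_x)|<\chi^*$.
\end{proposition}

\begin{proof}
Take a sequence of points $\alpha\in X_x$ as in (\ref{eq:pinch}), with $\varepsilon\to0$.
After passing to a subsequence, $\cF(\alpha)/\|\cF(\alpha)\|$ converges. Choose a generic $x'\in\cK_n$ on which the limit is nonzero.
Write $\cG=\cG_{x+zx'}$, and let $Y$ be the variety of triples $(\alpha,z,\lambda)$ with $\alpha\in X_{x+zx'}$ and $\lambda\in\bC$.
On $Y$ we define the functions
\[ \nu_0=\lambda\,\cG,\qquad \nu_e=\lambda\,\alpha_e\partial_e\cG,\qquad \xi=\lambda\,\cF_{x'} . \]
They satisfy
\begin{equation}\label{eq:form}
\xi\,dz\,=\,\nu_0\,d\log\cG-\sum_e\nu_e\,d\log\alpha_e .
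\end{equation}
By Huh's theorem, the map $(\nu,z):Y\to\bC^{m+2}$ is dominant of degree $\chi^*$.

We claim that $\xi$ is integral over $\bC(z)[\nu]$. Let $\cO$ be the local ring at a prime of height one in the integral closure
of $\bC(z)[\nu]$ in $\bC(Y)$. We must show $\xi\in\cO$. Let $u$ be a uniformizer.
Since $\cO\supset\bC(z)$, the residue of $z$ is part of a transcendence basis of the residue field over $\bC$.
Lifts of this basis, together with $u$, are \'etale coordinates. Hence $\cO$ has a derivation $\theta$ with $\theta(z)=1$ and $\theta(u)=0$.
Then $\theta(g)/g\in\cO$ for every nonzero $g\in\bC(Y)$. Contracting (\ref{eq:form}) with $\theta$ gives $\xi\in\cO$, as claimed.

The characteristic polynomial of $\xi$ thus gives an identity
\begin{equation}\label{eq:charpoly}
\xi^{\chi^*}+c_1\,\xi^{\chi^*-1}+\cdots+c_{\chi^*}=0\qquad\text{with } c_j\in\bC(z)[\nu].
\end{equation}
Scaling $\lambda$ shows that $c_j$ is homogeneous of degree $j$ in $\nu$.
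Suppose that $|\chi(X_x)|\geq\chi^*$. For generic $\nu$, the non-degenerate critical points at $z=0$ extend holomorphically
to a neighborhood of $(\nu,0)$, and they exhaust the general fiber there. Hence no $c_j$ has a pole along $z=0$.
Now (\ref{eq:charpoly}) implies $|\xi|\leq\mathrm{const}\cdot\|\nu\|$ on $Y\cap\{z=0\}$.
This fails along our sequence $(\alpha,0,1)$.
\end{proof}

\begin{corollary}\label{cor:euler}
Every hypersurface $Z$ as in Theorem \ref{thm:main}(a) is a component of the Euler discriminant of an admissible trivalent graph with $n$ legs.
\end{corollary}

\begin{proof}
Take the graph from Theorem \ref{thm:pinch}. The set where $|\chi(X_x)|<\chi^*$ is constructible and defined over $\bQ$.
By Proposition \ref{prop:drop}, it contains a $\Qbar$-generic point of $Z$. Hence it contains a dense open subset of $Z$.
\end{proof}

The relation between Euler discriminants and singularities of differential equations is studied in \cite{FMT,MH}.
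We need a statement about one particular solution, namely the integral over the positive orthant. We give a direct proof.

\begin{theorem}\label{thm:branch}
Let the hypersurface $Z$ be a component of the Euler discriminant of an admissible graph $G$.
Then $I_G(\nu,x)$ is branched along $Z$ for all $\nu$ outside a proper analytic subset of $\bC^{m+1}$.
\end{theorem}

We first replace the orthant by a compact cycle. Let $x$ be Euclidean. Take a smooth projective toric variety whose fan refines
the normal fan of the Newton polytope of $\cG_x$. The closure of $\bR^m_{>0}$ is a compact manifold with corners
that misses the closure of $\{\cG_x=0\}$. The exponent of the integrand along each facet is a nonzero linear form in $\nu$.
The standard regularization \cite[\S3.2]{AK} replaces the intervals transverse to the facets by circles.
After clearing denominators, we obtain a compact cycle $\gamma$, independent of $\nu$, on the covering of $X_x$ where $\log\alpha_e$ and $\log\cG_x$ are defined. It satisfies
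\begin{equation}\label{eq:poch}
I_G(\nu,x)=c(\nu)\,J(\nu,x),\qquad\text{where}\quad
J(\nu,x)=\int_\gamma\frac{\alpha_1^{\nu_1}\cdots\alpha_m^{\nu_m}}{\cG_x^{\nu_0}}\,\frac{d\alpha}{\alpha}.
\end{equation}
Here $c$ is a nonzero meromorphic function of $\nu$ alone. We can transport $\gamma$ along any path in $\cK_n\setminus B$.
Hence all analytic continuations of $J$ are holomorphic in $x$ and entire in $\nu$.
The function $J$ is not identically zero, since the integral in (\ref{eq:LP}) is positive for suitable real $\nu$.

Fix a line $x(z)$ such that $x(0)$ is a general point of $Z$ and $x(1)$ is a general Euclidean point.
It is defined over a countable field $k\subset\bC$. Write $\cG=\cG_{x(z)}$.
Fix $\nu_0,\ldots,\nu_m\in\bC$, algebraically independent over $k$, with $J(\nu,x(1))\neq0$. Put $K=k(\nu)$ and
\[ M_K\,=\,K(z)[\alpha^{\pm1},\cG^{-1}]\,\Big/\sum_e\mathrm{im}\,\nabla_e,\qquad\quad M\,=\,M_K\otimes_{K(z)}\bC(z). \]
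By (\ref{eq:dim}), these spaces have dimension $\chi^*$. They carry the Gauss--Manin connection
$\nabla_z=\partial_z-\nu_0\,\partial_z\cG/\cG$. The \emph{shifts}
\[ g\,\mapsto\,\alpha_e\cdot g|_{\nu_e\to\nu_e+1}\qquad\text{and}\qquad g\,\mapsto\,\cG^{-1}\cdot g|_{\nu_0\to\nu_0+1} \]
are semilinear bijections of $M_K$ that commute with $\nabla_z$. We extend the underlying automorphisms of $K$ to $\bC$,
so the shifts act on $M$. Let $\Sigma$ be the group generated by them and $\mathrm{Aut}(\bC/K)$.
It commutes with $\nabla_z$ and with multiplication by $z$.

\begin{lemma}\label{lem:simple}
The only $\bC(z)$-subspaces of $M$ that are stable under $\Sigma$ are $0$ and $M$.
\end{lemma}

\begin{proof}
A subspace stable under $\mathrm{Aut}(\bC/K)$ is defined over $K(z)$. So let $M'\neq0$ be a subspace of $M_K$ that is stable under the shifts and their inverses.
Let $N$ be the set of all $g\in k(z)[\nu_0][\alpha^{\pm1},\cG^{-1}]$ whose class lies in $M'$.
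We have $N\neq0$, since we can clear denominators and then eliminate $\nu_1,\ldots,\nu_m$ using the relations $\nabla_eg\equiv0$.
By the first $m$ shifts, $N$ is a module over $k(z)[\nu_0][\alpha^{\pm1}]$.
Applying the last shift and multiplying by $\cG$, we see that $N$ is stable under $\nu_0\to\nu_0+1$.
Taking finite differences, we find a nonzero element free of $\nu_0$. Hence the ideal $N_0=N\cap k(z)[\alpha^{\pm1}]$ is nonzero.
For $g\in N_0$ we have $g/\cG\in N$, and so $\nabla_eg\equiv0$ implies $\alpha_e\partial_eg\in N_0$.
A nonzero ideal stable under all $\alpha_e\partial_e$ contains a monomial. Thus $1\in N$.
The shifts of $1$ span $M_K$, so $M'=M_K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:branch}]
By a submodule of $M$ we mean a subspace stable under $\nabla_z$. The sum of all simple submodules is nonzero and $\Sigma$-stable.
By Lemma \ref{lem:simple}, the module $M$ is semisimple.

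Let $\cO$ be the localization of $\bC[z]$ at $z=0$. Call a module \emph{smooth} if it is spanned by a finitely generated
$\cO$-module $L$ with $\nabla_zL\subset L$. Such a lattice $L$ is unique, because its completion is the $\bC[[z]]$-span of the formal horizontal sections.
We claim that $M$ has no nonzero smooth submodule. Otherwise, the sum of all smooth submodules is nonzero, smooth and $\Sigma$-stable,
so $M$ itself is smooth. By uniqueness, its lattice $L$ is $\Sigma$-stable.
The class of $1$ lies in $z^{-j}L$ for some $j$, and hence so do all its shifts.
Therefore the image $L'$ of $\cO[\alpha^{\pm1},\cG^{-1}]$ in $M$ is a free $\cO$-module of rank $\chi^*$.
But $L'/zL'$ is a quotient of the space in (\ref{eq:dim}) for $x=x(0)$. This gives $|\chi(X_{x(0)})|\geq\chi^*$, contrary to our hypothesis.
The claim follows.

Integration over $\gamma$ is a $\bC(z)$-linear map from $M$ to meromorphic germs at $z=1$.
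It takes $\nabla_z$ to $\partial_z$, and it takes the class of $1$ to $J$.
So the module $M_J=\bC(z)[\partial_z]\cdot J$ is a nonzero subquotient of $M$.
By semisimplicity it is isomorphic to a submodule. Hence it is not smooth.

The Gauss--Manin connection has regular singularities \cite[\S II.7]{Del}, so the continuations of $J$ have moderate growth.
The monic differential operator whose solution space is their span therefore has rational coefficients. It is the minimal operator of $J$.
Suppose that every continuation of $J$ were single-valued near $z=0$. Then this operator would have a basis of solutions meromorphic at $0$.
The elements of $M_J$ whose continuations are all holomorphic at $0$ would form a $\partial_z$-stable lattice, a contradiction.

We have found a path, and a circle around $Z$, along which $J$ changes for our particular $\nu$.
The change at a fixed endpoint is an entire function $\Delta(\nu)$, and the endpoint can be chosen so that $\Delta\not\equiv0$.
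The theorem now follows from (\ref{eq:poch}).
\end{proof}

\section{Bubbles and Hurwitz Forms}\label{sec6}

It remains to pass from generic exponents to the exponents of $\phi^3$ theory.
For $b\in\bN^m$, let $G_b$ be obtained from $G$ by replacing each edge $e$ with a chain that alternates between
$b_e+1$ single edges and $b_e$ double edges. If $G$ is admissible and trivalent, then so is $G_b$.
A massless bubble integrates to a power of its momentum, times a ratio of Gamma functions \cite[\S3.1]{Smi}.
This expresses $I_{G_b}$ in terms of $I_G$, as meromorphic functions of all exponents.
When all exponents of $G_b$ equal $1$, the formula reads
\begin{equation}\label{eq:bubble}
I_{G_b}\,=\,\Bigl(\frac{\Gamma(2-D/2)\,\Gamma(D/2-1)^2}{\Gamma(D-2)}\Bigr)^{b_1+\cdots+b_m} I_G(\nu,x),
\qquad \nu_e=1+b_e\Bigl(3-\frac D2\Bigr).
\end{equation}
As $D=2\nu_0$ varies, $\nu$ moves on the line through $\nu^*=(3,1,\ldots,1)$ with direction $(-1,b)$.
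All of these lines pass through the same point $\nu^*$, which is what we use next.

\begin{proof}[Proof of Theorem \ref{thm:main}]
We saw in Section \ref{sec2} that (b) implies (a). Assume (a), and let $G$ be the graph in Corollary \ref{cor:euler}.
Let $\Delta(\nu)$ be the nonzero entire function from the proof of Theorem \ref{thm:branch}.
Near $\nu^*$, write the factor in (\ref{eq:poch}) as $c=c'/c''$, with $c',c''$ holomorphic.
The lowest-order term of $c'c''\Delta$ at $\nu^*$ is a nonzero homogeneous polynomial.
The points $(-1:b)$ with $b\in\bN^m$ are Zariski dense in $\mathbb P^m$. We choose one where this polynomial does not vanish.

On the corresponding line, both $c$ and $\Delta$ restrict to nonzero meromorphic functions of $D$.
By (\ref{eq:poch}) and (\ref{eq:bubble}), the dimensionally regularized scalar integral of $G_b$ is defined.
It equals $J$ times a nonzero meromorphic function of $D$ alone.
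Its change along our circle around $Z$ is therefore a nonzero meromorphic function of $D$. This proves (b).
Since $J$ is jointly holomorphic in $D$ and $x$, Laurent expansion at $D=4$ commutes with analytic continuation in $x$.
Hence some Laurent coefficient is branched along $Z$.
\end{proof}

Corollary \ref{cor:four} follows by taking $Z$ to be a hyperplane.
We close by returning to elimination theory. In \cite{PSS}, certain Landau singularities are shown to be multigraded Hurwitz forms.
Theorem \ref{thm:main} gives a statement in the opposite direction.

\begin{corollary}
Let $\mathrm{Hu}$ be a non-constant multigraded Hurwitz form of a variety defined over $\Qbar$.
Write it as a polynomial in the $N$ coefficients of the equations of the linear spaces.
Let $n\geq4$ satisfy $n(n-3)/2\geq N$, and substitute distinct planar variables for these coefficients.
Then each irreducible factor of $\mathrm{Hu}$ defines a branch locus of a planar massless $\phi^3$ integral with $n$ legs.
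\end{corollary}

\begin{proof}
Each irreducible factor is homogeneous and, up to scaling, has coefficients in $\Qbar$.
\end{proof}

\begin{example}[Eight legs]
The opening example of \cite{PSS} is a system of four equations with $16$ coefficients.
Its discriminant is a Hurwitz form of a toric fourfold, with $10156$ terms of degree $24$.
Since $\dim\cK_8=20$, that polynomial defines a Landau singularity of a planar diagram with eight massless legs.
\end{example}

\end{document}
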